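# Exact Many-Body Soliton Dynamics in Spinor Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the dynamics of the attractive one-dimensional spinor Bose gas at its integrable point, without the mean-field approximation. For every atom number and every integer spin $F\ge1$, we prove that each state resolves into bright solitons of a single family, and we give the wave operators explicitly. For $F=1$ these solitons are ferromagnetic, and the polar soliton of mean-field theory has no counterpart among the bound states. Collisions obey an operator precession law, which reduces to the law of Ieda, Miyakawa, and Wadati with an explicit error bound. We also prove that the integrable point is an unbinding transition, at which clusters of nonmaximal spin dissolve for every atom number $N\ge3$.

---

Bright solitons have been produced in attractive ${}^7$Li gases since 2002 [1,2]. In an optical trap the hyperfine spin is free to evolve [3], so solitons can carry spin and exchange it. Ieda, Miyakawa, and Wadati (IMW) [4] found that the one-dimensional Gross-Pitaevskii equations for $F=1$ are integrable when the density and spin couplings satisfy $\bar c_0=\bar c_2<0$. They constructed multiple-soliton solutions, distinguished ferromagnetic from polar solitons, and showed that two ferromagnetic solitons of equal size precess about their total spin in a collision. This mean-field theory has since been extended to higher spin [5], and its solutions have been classified further [6,7].

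Less is known about the underlying $N$-atom Schrödinger equation. Its integrability goes back to Kulish and Sklyanin [8]. The Bethe ansatz has been developed for $F=1$ [9], for general $F$ [10], and recently for matrix fields [11], largely with a view to the paired phase at the opposite sign of the coupling [9,12]. To solve the dynamics, one must know which bound clusters, or strings, occur and that the states built from them are complete. For spinless bosons the clusters are those of McGuire [13], and completeness is a theorem [14]. Spin exchange adds a second pole to the two-body amplitude, and we know of no completeness proof in its presence.

In this Letter, we give such a proof and derive its consequences. The main idea is to treat the number of spin components as a complex variable. When that number is large, the second pole is too far away to matter. We show that the resulting spectral formula continues analytically down to three components.

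Consider $N$ bosons of integer spin $F\ge1$ on a line. Put $n=2F+1$, $\kappa=n/2-1$, and $V=\mathbb C^n$, with a basis in which rotations are real. On $V\otimes V$, let $P$ be the exchange operator and $K=\sum_{\alpha,\beta}|\alpha\alpha\rangle\langle\beta\beta|$. The singlet, antisymmetric, and symmetric traceless projectors are $\Pi_0=K/n$, $\Pi_-=(1-P)/2$, and $\Pi_+=1-\Pi_0-\Pi_-$. In suitable units the Hamiltonian is
$$
H_g=-\sum_\mu\partial_\mu^2+2\sum_{\mu<\nu}\delta(x_\mu-x_\nu)G_{\mu\nu},\qquad G=g\Pi_0-\Pi_+ . \tag{1}
$$
The integrable point is $g=\kappa$, where we write $H$ for $H_g$. For $F=1$, Eq. (1) is the general rotation-invariant contact interaction with attractive spin-2 coupling $\bar g_2$. Then $g=\bar g_0/|\bar g_2|$, and $g=1/2$ is the IMW condition.

A bosonic state is determined by its values on $C=\{x_1<\dots<x_N\}$. We define $H_g$ on $L^2(C;V^{\otimes N})$ by the closed, semibounded form
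$$
h_g[\psi]=\int_C|\nabla\psi|^2+\sum_j\int_{x_j=x_{j+1}}\psi^\dagger G_j\psi\,d^{N-1}x . \tag{2}
$$
Here a subscript $j$ denotes action on positions $j,j+1$. The form domain consists of the $H^1$ functions with $P_j\psi=\psi$ on the $j$th wall. The operator acts as $-\nabla^2$ on smooth decaying functions that obey
$$
\Pi_{-,j}\psi=0,\qquad (1+P_j)(\partial_{j+1}-\partial_j)\psi=2G_j\psi\qquad(x_j=x_{j+1}). \tag{3}
$$

Let $\mathcal V_a\subset V^{\otimes a}$ be the space of symmetric traceless tensors, which is the common range of all the $\Pi_{+,j}$. By a *soliton* of $a$ atoms we mean the state
$$
v\,e^{\mathrm iakX}\chi_a,\qquad \chi_a=e^{-\frac12\sum_{\mu<\nu}|x_\mu-x_\nu|},\qquad v\in\mathcal V_a , \tag{4}
$$
where $X$ is the center of mass. Its velocity is $2k$ and its energy is $ak^2+\epsilon_a$, with $\epsilon_a=-(a^3-a)/12$. For $F=1$, $\mathcal V_a$ is the multiplet of maximal spin $a$, so the soliton is ferromagnetic.

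A channel is a list $\mathbf a=(a_1,\dots,a_M)$ of positive integers with sum $N$. Its spin space is $\mathcal V_{\mathbf a}=\bigotimes_i\mathcal V_{a_i}$ and its energy is $E=\sum_i(a_ik_i^2+\epsilon_{a_i})$. The incoming and outgoing wave numbers lie in $\Omega^-=\{k_1>\dots>k_M\}$ and $\Omega^+=\{k_1<\dots<k_M\}$. For $f\in\bigoplus_{\mathbf a}L^2(\Omega^\pm;\mathcal V_{\mathbf a})$, the corresponding packet of free solitons is
$$
W_0^\pm f=\sum_{\mathbf a}\sqrt{\mathcal N_{\mathbf a}}\int_{\Omega^\pm}\frac{d^Mk}{(2\pi)^{M/2}}\,f_{\mathbf a}(k)\prod_ie^{\mathrm ia_ik_iX_i}\chi_{a_i}. \tag{5}
$$
The solitons occupy consecutive blocks of coordinates, and $\mathcal N_{\mathbf a}=\prod_ia_i!(a_i-1)!$. We prove three statements.

**(I)** *For every $F\ge1$, every $N$, and every state $\psi$, there are unique $f^\pm$ such that*
$$
\lim_{t\to\pm\infty}\big\|e^{-\mathrm itH}\psi-W_0^\pm e^{-\mathrm itE}f^\pm\big\|=0 . \tag{6}
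$$
*The maps $W^\pm:f^\pm\mapsto\psi$ are unitary and are given by Eq. (20). Once the center of mass is removed, the only eigenstates of $H$ are the solitons (4) with $a=N$. The rest of the spectrum is absolutely continuous.*

**(II)** *Scattering preserves the size and velocity of each soliton and factorizes into pair collisions. For $F=1$, let two solitons have spin operators $\mathbf A,\mathbf B$, total spin $\mathbf T=\mathbf A+\mathbf B$, and $q=k_1-k_2>0$. The spin $\mathbf A'$ of the first soliton after the collision satisfies*
$$
2q(\mathbf A'-\mathbf A)=(\mathbf A+\mathbf A')\times\mathbf T-\mathrm i(\mathbf A+\mathbf A'). \tag{7}
$$

**(III)** *Let $F=1$, and let either $2\le J\le N-2$, or $J=1$ with $N\ge3$ odd. Put $a=\lfloor(N+J)/2\rfloor$ and $b=N-a$. The bottom $\mathcal E_g$ of the spectrum at total spin $J$ satisfies*
$$
\mathcal E_g=\epsilon_a+\epsilon_b\quad(g\ge\tfrac12),\qquad \mathcal E_g<\epsilon_a+\epsilon_b\quad(g<\tfrac12). \tag{8}
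$$
*It is not a bound-state energy for any $g\ge1/2$. It is the energy of an $N$-atom bound state for all $g$ in an interval $(g_*,1/2)$, and, when $J=N-2$, for all $-1\le g<1/2$.*

*Bethe states.*—At $g=\kappa$, two waves $e^{z\cdot x}$ related by $z_j\leftrightarrow z_{j+1}$ satisfy Eq. (3) together if the second amplitude is $Y_j(z_j-z_{j+1})$ times the first, where
$$
Y(u)=\frac{u-1}{u+1}\Pi_+-\Pi_-+\frac{u+\kappa}{u-\kappa}\Pi_0=\frac{u}{u+1}R(u),\qquad R(u)=P-\frac1u+\frac K{u-\kappa}. \tag{9}
$$
This is the $O(n)$ solution of the Yang-Baxter equation [15]:
$$
Y_j(u)Y_{j+1}(u+v)Y_j(v)=Y_{j+1}(v)Y_j(u+v)Y_{j+1}(u),\qquad Y(u)Y(-u)=1. \tag{10}
$$
For a permutation $w$, write $z_w=(z_{w(1)},\dots,z_{w(N)})$. By Eq. (10), every sequence of neighbor exchanges leading from $z$ to $z_w$ gives the same product $Y_w(z)$. A shortest sequence has one factor $Y(z_\mu-z_\nu)$ for each pair $\mu<\nu$ whose order is reversed. The function
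$$
\Psi(z;x)=\sum_wY_w(z)e^{z_w\cdot x}
$$
satisfies Eq. (3), and for every permutation $\sigma$,
$$
\Psi(z;x)=\Psi(z_\sigma;x)Y_\sigma(z),\qquad Y_\sigma(z)^{-1}=Y_\sigma(-z)^T. \tag{11}
$$

Define
$$
c(z)=\prod_{\mu<\nu}\Big(1+\frac1{z_\mu-z_\nu}\Big),\qquad \Phi=c\,\Psi .
$$
Then $\Phi$ has poles only at $z_\mu-z_\nu=\kappa$. Indeed, $c$ cancels the simple poles at $z_\mu-z_\nu=-1$. At a generic point of $z_\mu=z_\nu$, Eq. (11) lets us make the two equal entries adjacent. Since $Y(0)=-1$, it then gives $\Psi=0$, which cancels the pole of $c$.

Let $I_a$ be the decreasing list $\frac{a-1}2,\frac{a-3}2,\dots,-\frac{a-1}2$. Given a channel, let $z(\zeta)$ be the concatenation of the strings $\zeta_i+I_{a_i}$, and let $\Lambda$ project onto $\mathcal V_{\mathbf a}$. The multiple-soliton states are
$$
\phi_{\mathbf a}(\zeta;x)=\Psi(z(\zeta);x)\Lambda=\sum_\tau Y_\tau\Lambda\,e^{z_\tau\cdot x}. \tag{12}
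$$
Because $Y(1)\Pi_+=0$, the sum contains only the *shuffles* $\tau$, which preserve the order within each string. Telescoping gives $c(z(\zeta))=\prod_ia_i!\prod_{i<l}c_{a_ia_l}(\zeta_i-\zeta_l)$, where
$$
c_{ab}(u)=\prod_{r=0}^{\min(a,b)-1}\frac{u+\frac12|a-b|+r+1}{u-\frac12|a-b|-r},\qquad
c_{ab}(u)c_{ab}(-u)=\frac{(a+b)^2-4u^2}{(a-b)^2-4u^2}. \tag{13}
$$

We also need an identity from the fusion method [16,17]: the product of the factors $R$ that reverses an increasing string of length $a$ equals $a!$ times the projector onto $\mathcal V_a$. To see this, note that the reversal can begin, or end, with any chosen neighbor exchange, whose factor is $R(-1)=2\Pi_+$. The product is thus unchanged by any $\Pi_{+,j}$ on either side. On $\mathcal V_a$ it acts as $\prod_{\mu<\nu}[1+1/(\nu-\mu)]=a!$.

The strings in $-z(\zeta)$ are increasing. There a term $cY_w$ vanishes unless $w$ reverses every string, because an unreversed pair of neighbors contributes $1+1/(-1)=0$. The fusion identity therefore yields
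$$
\Phi(-z(\zeta);y)=c(z(-\zeta))\,\phi_{\mathbf a}(-\zeta;y). \tag{14}
$$

*Cancellation of the singlet poles.*—Every product of the $P_j$ and $K_j$ is a power of $n$ times one of finitely many pairings of tensor indices. These pairings span the Brauer algebra [18], and they are linearly independent operators when $n\ge N$. We expand all operators in pairings and regard $\kappa$ as a complex variable, with $n=2\kappa+2$. Identities that are rational in $\kappa$ and valid for all large odd $n$ then hold identically. By the fusion identity, $\Lambda$ has poles only at negative integer $\kappa$.

We now show that $\phi_{\mathbf a}(\mathrm ik;x)$ is holomorphic in $\operatorname{Re}\kappa>0$ for all real $k$, with polynomial bounds in $k$ that are locally uniform in $\kappa$ and $x$. Apart from the poles of $\Lambda$, the terms of Eq. (12) can be singular only on the hyperplanes
$$
\zeta_i-\zeta_l=m\quad\text{or}\quad\zeta_i-\zeta_l=\kappa+m,\qquad i<l,\quad m\in\tfrac12\mathbb Z .
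$$
We must exclude the first kind with $m=0$ and the second kind with $m<0$. The former is absent from the sum because $\phi_{\mathbf a}=\Phi\Lambda/c$ and $c_{ab}$ has no zero at $u=0$.

For the latter we use
$$
Y_j(u+1)Y_{j+1}(u)\Pi_{+,j}=\Pi_{+,j+1}Y_j(u)Y_{j+1}(u+1), \tag{15}
$$
$$
K_jY_{j+1}(\kappa-1)\Pi_{+,j}=0. \tag{16}
$$
Equation (15) is the residue of Eq. (10) at $v=-1$. Equation (16) follows from $\kappa Y(\kappa-1)=(\kappa-1)(P-K)-1$, together with $K_j\Pi_{+,j}=0$, $P_j\Pi_{+,j}=\Pi_{+,j}$, and $K_jP_{j+1}P_j=K_jK_{j+1}$.

An atom that moves leftward through the last $r$ atoms of a string produces the operator
$$
Y_1(u+r-1)\cdots Y_{r-1}(u+1)Y_r(u)\qquad\text{on }\mathcal V_r\otimes V .
$$
By Eq. (15), its range lies in $V\otimes\mathcal V_r$. By Eq. (16), the singlet pole of every factor except $Y_r$ has zero residue. Only the singlet pole at $u=\kappa$ remains. The mirror statement holds for an atom moving rightward through the first $r$ atoms of a string. In particular, exchanging two whole strings maps $\mathcal V_a\otimes\mathcal V_b$ into $\mathcal V_b\otimes\mathcal V_a$.

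At a generic point of $\zeta_i-\zeta_l=\kappa+m$, compute $Y_\tau\Lambda$ in three steps. First bring the whole string $l$ next to string $i$. Then perform the crossings between these two strings that $\tau$ requires. Finally complete $\tau$ by a shortest sequence. Only the second step can be singular.

If $a_i\ge a_l$, carry out that step by moving the atoms of $l$ leftward one at a time. They pass through nested final segments of $i$, so singlet poles occur only at
$$
m=\tfrac12(a_i-1)+\beta\ \ge\ \tfrac12(a_i-a_l)\ \ge\ 0,\qquad\beta\in I_{a_l}.
$$
If $a_i<a_l$, move the atoms of $i$ rightward instead, which gives $m\ge(a_l-a_i)/2$. Hence no pole with $m<0$ occurs.

For the bound, let $\kappa$ range over a compact subset of $\operatorname{Re}\kappa>0$. In a thin tube about $\operatorname{Re}\zeta=0$, all remaining denominators of the individual terms, except the $\zeta_i-\zeta_l$, are bounded away from zero. Apply Cauchy's formula to the sum on a small circle $\zeta+s(1,2,\dots,M)$, choosing $|s|$ so that the circle keeps a fixed distance from the zeros of these differences. This gives the polynomial bound.

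*Completeness.*—Following the nested-contour method for spinless particles [14,19], we first show that the kernel of $e^{-tH}$ is
$$
\Gamma_t(x,y)=\int_{\operatorname{Re}z_\mu=2\mu}\frac{d^Nz}{(2\pi\mathrm i)^N}\,e^{tz\cdot z-z\cdot y}\,\Psi(z;x). \tag{17}
$$
This function satisfies the heat equation and Eq. (3). Its term $w$ has exponent $tz\cdot z+z\cdot d$, where $d_\mu=x_{w^{-1}(\mu)}-y_\mu$. For every pair $\mu<\nu$ reversed by $w$, we have $d_\mu\ge d_\nu$. Shifting the contours by $-d/2t$ therefore keeps every factor $Y(u)$ in $\operatorname{Re}u\le-2$, where it is bounded. The term is thus $O(t^{-N/2}e^{-|d|^2/4t})$ for bounded $t$, and derivatives add only polynomial factors.

The identity term is the free heat kernel. In every other term $|d|\ge\operatorname{dist}(y,\partial C)$. For $\psi\in C_c^\infty(C)$, it follows that $\Gamma_t\psi$ lies in the domain of $H$, solves $\partial_t\Gamma_t\psi=-H\Gamma_t\psi$, and tends to $\psi$ in norm as $t\to0$. Hence $\Gamma_t=e^{-tH}$.

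Next we use the residue expansion of Borodin, Bufetov, and Corwin [20]. Let $\Theta$ be holomorphic, with Gaussian decay, in the strip $|\operatorname{Re}z_\mu|\le3N$. Then
$$
\int_{\operatorname{Re}z_\mu=2\mu}\frac{d^Nz}{(2\pi\mathrm i)^N}\frac{\Theta(z)}{c(z)}
=\sum_{\mathbf a}\frac1{M!}\int_{\operatorname{Re}\zeta=0}\frac{d^M\zeta}{(2\pi\mathrm i)^M}\,\Delta_{\mathbf a}\Big[\sum_\sigma c(-z_\sigma)\Theta(z_\sigma)\Big]_{z=z(\zeta)}, \tag{18}
$$
where
$$
\Delta_{\mathbf a}=\det\Big[\frac1{\zeta_i-\zeta_l+(a_i+a_l)/2}\Big]_{i,l=1}^M .
$$
Relative to Ref. [20], we have reversed the order of the variables and centered the strings. Centering crosses no pole, since the bracket in Eq. (18) is holomorphic and the denominators of $\Delta_{\mathbf a}$ keep a positive real part.

Take real $\kappa>10N$ and $\Theta=e^{tz\cdot z-z\cdot y}\Phi(z;x)$. Then $\Phi$ is holomorphic in the strip, and it is polynomially bounded there by the same Cauchy argument as above. So Eq. (18) applies to the coefficient of each pairing. By Eq. (11), the bracket equals $e^{tz\cdot z}\Phi(z;x)\Phi(-z;y)^T$. By Eq. (14) and $\phi_{\mathbf a}^T=\Lambda\phi_{\mathbf a}^T$, on strings this becomes
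$$
e^{tz\cdot z}\,c(z(\zeta))\,c(z(-\zeta))\,\phi_{\mathbf a}(\zeta;x)\phi_{\mathbf a}(-\zeta;y)^T .
$$
Cauchy's determinant formula and Eq. (13) give $\Delta_{\mathbf a}\,c(z(\zeta))c(z(-\zeta))=\mathcal N_{\mathbf a}$. We obtain
$$
\Gamma_t(x,y)=\sum_{\mathbf a}\frac{\mathcal N_{\mathbf a}}{M!}\int_{\mathbb R^M}\frac{d^Mk}{(2\pi)^M}\,e^{-tE}\,\phi_{\mathbf a}(\mathrm ik;x)\,\phi_{\mathbf a}(-\mathrm ik;y)^T. \tag{19}
$$

The left side is holomorphic in $\operatorname{Re}\kappa>0$ by Eq. (17). The right side is holomorphic there by the pole cancellation. Therefore Eq. (19) holds at every physical value $\kappa=F-1/2$, where $\phi_{\mathbf a}(-\mathrm ik;y)^T=\phi_{\mathbf a}(\mathrm ik;y)^\dagger$. Like the bracket in Eq. (18), its integrand is symmetric under permutations of the pairs $(a_i,k_i)$. We may thus drop $1/M!$ and integrate over either $\Omega^+$ or $\Omega^-$.

For smooth $f$ with compact support in $\Omega^\pm$, define
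$$
(W^\pm f)(x)=\sum_{\mathbf a}\sqrt{\mathcal N_{\mathbf a}}\int_{\Omega^\pm}\frac{d^Mk}{(2\pi)^{M/2}}\,\phi_{\mathbf a}(\mathrm ik;x)f_{\mathbf a}(k). \tag{20}
$$
Each shuffle contributes $\prod_i\chi_{a_i}$ times a Schwartz function of the string centers $X_i$. Hence $W^\pm f$ lies in the domain of $H$, and $e^{-\mathrm itH}W^\pm f=W^\pm e^{-\mathrm itE}f$.

As $t\to\pm\infty$, nonstationary phase confines each term, up to a vanishing norm, to $X_{i+1}-X_i\ge\delta|t|$ for some $\delta>0$. A nontrivial shuffle places an atom of a later string to the left of an atom of an earlier one. Some atom is then at least $\delta|t|/2$ from its string center, so the norm of that term tends to zero. Only the identity terms survive, and they are the packet (5).

Different channels become orthogonal, because they have different sets of diverging gaps. In terms of the internal gaps $r_\mu$,
$$
\int\chi_a^2\,d^{a-1}r=\prod_{\mu=1}^{a-1}\frac1{\mu(a-\mu)}=\frac1{(a-1)!^2},
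$$
and the Fourier integral over $X$ gives a further factor $1/a$. These factors cancel $\mathcal N_{\mathbf a}$, so $\|W_0^\pm e^{-\mathrm itE}f\|\to\|f\|$. Thus $W^\pm$ extends to an isometry. Since $W_0^\pm$ is bounded, Eq. (6) holds on the whole range of $W^\pm$, with $f^\pm$ unique.

For $\psi\in C_c^\infty(C)$, Eq. (19) reads $\langle\psi,e^{-tH}\psi\rangle=\|e^{-tE/2}W^{\pm\dagger}\psi\|^2$. Letting $t\to0$ gives $W^\pm W^{\pm\dagger}=1$. Finally, the internal energy $E-(\sum_ia_ik_i)^2/N$ is a nonconstant polynomial in $k$ whenever $M\ge2$, so those channels have absolutely continuous spectrum. This proves (I).

*Polar state.*—For $F=1$, statement (I) allows a bound state only at total spin $N$. Put all the atoms in one normalized spinor orbital with mean spin $\mathbf f$. In terms of one-atom coherent states, the projector onto total spin $N$ is
$$
(2N+1)\int\frac{d\mathbf n}{4\pi}\,\big(|\mathbf n\rangle\langle\mathbf n|\big)^{\otimes N},\qquad\text{and}\qquad|\mathbf n\rangle\langle\mathbf n|\le\frac{1+\mathbf n\cdot\mathbf F}2 .
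$$
The probability of ending as a single cluster is therefore at most $(2N+1)[(1+|\mathbf f|)/2]^N$. Every polar soliton of IMW has $\mathbf f=0$. It breaks into two or more ferromagnetic solitons with probability at least $1-(2N+1)2^{-N}$.

*Collision law.*—Let $U$ be the product of factors $Y$ that exchanges two adjacent whole strings. Equations (11) and (15) give $\phi_{\mathbf a}(\zeta)=\phi_{\mathbf a'}(\zeta')U$, where the primes denote the exchanged lists. Reversing all $M$ strings shows that the scattering operator $W^{+\dagger}W^-$ is a product of $M(M-1)/2$ such matrices and preserves each pair $(a_i,k_i)$.

Now set $F=1$. Write $U$ as a matrix $S$ on $\mathcal V_a\otimes\mathcal V_b$ followed by the interchange of the two factors. By rotation invariance, $S$ is a number $s_J$ on each total spin $J$.

For any two spins put $\mathbf D=\mathbf A-\mathbf B$, so that $[\mathbf T^2,\mathbf D]=4\mathrm i\,\mathbf A\times\mathbf B$. The operator $\mathbf D$ changes $J$ by at most one and connects all neighboring allowed values. Hence
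$$
S(u\mathbf D+\mathrm i\mathbf A\times\mathbf B)=(u\mathbf D-\mathrm i\mathbf A\times\mathbf B)S
\quad\Longleftrightarrow\quad s_{J-1}=\frac{u+J/2}{u-J/2}\,s_J . \tag{21}
$$
By Eq. (9), the one-atom matrix $PY(u)$ obeys this recursion. It follows that $Y_w\mathbf L(z)=\mathbf L(z_w)Y_w$ for the Yangian generator [21]
$$
\mathbf L(z)=\sum_\mu z_\mu\mathbf F_\mu+\frac{\mathrm i}2\sum_{\mu<\nu}\mathbf F_\mu\times\mathbf F_\nu .
$$
On a single string with center $\zeta$ and total spin $\mathbf A$,
$$
\mathbf L=\zeta\mathbf A+\frac12\sum_{\mu<\nu}(\mathbf F_\mu-\mathbf F_\nu+\mathrm i\mathbf F_\mu\times\mathbf F_\nu).
$$
Each summand annihilates pair spin 2: it is odd under exchange, and its matrix element from $J=2$ to $J=1$ contains the factor $1-J/2=0$. Thus $\mathbf L=\zeta\mathbf A$ on $\mathcal V_a$, and Eq. (21) holds for two solitons with $u=\mathrm iq$. Evaluating $U$ on the fully polarized state fixes the overall phase:
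$$
s_J=\frac{c_{ab}(-\mathrm iq)}{c_{ab}(\mathrm iq)}\prod_{l=J+1}^{a+b}\frac{2q-\mathrm il}{2q+\mathrm il}. \tag{22}
$$
The spin-dependent factor is the fused $R$ matrix of Ref. [16]. By (I), these amplitudes exhaust the scattering of the gas.

With $\mathbf A'=S^\dagger\mathbf AS$ and $\mathbf B'=S^\dagger\mathbf BS$, Eq. (21) becomes $2q(\mathbf A'-\mathbf A)=\mathbf A\times\mathbf B+\mathbf A'\times\mathbf B'$. Since $\mathbf T$ is conserved and $\mathbf A\times\mathbf A=\mathrm i\mathbf A$, this is Eq. (7). This proves (II).

To recover the mean-field law, take a product $\xi$ of spin coherent states with mean spins $\bar{\mathbf A}$ and $\bar{\mathbf B}$. Put $\bar{\mathbf T}=\bar{\mathbf A}+\bar{\mathbf B}$ and $Z\mathbf v=\mathbf v\times\bar{\mathbf T}$. The matrix $O=(2q-Z)^{-1}(2q+Z)$ is the rotation about $\bar{\mathbf T}$ through the angle $-\omega$, where
$$
\tan\frac\omega2=\frac{|\bar{\mathbf T}|}{2q}. \tag{23}
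$$
Equation (7) gives
$$
\mathbf A'\xi-O\mathbf A\xi=(2q-Z)^{-1}\big[(\mathbf A+\mathbf A')\times(\mathbf T-\bar{\mathbf T})\xi-\mathrm i(\mathbf A+\mathbf A')\xi\big].
$$
Let norms include a sum over the three components. Then $\|(\mathbf A-\bar{\mathbf A})\xi\|^2=a$, $\|(\mathbf T-\bar{\mathbf T})\xi\|^2=a+b$, and $\|\mathbf A\xi\|=\|\mathbf A'\xi\|\le a+1$. The maps $\mathbf A\times$ and $\mathbf A'\times$ have norm $a+1$, because up to a phase each is the scalar product of a spin $a$ with a spin 1. Using $\|(2q-Z)^{-1}\|\le1/2q$, we find
$$
\big\|(\mathbf A'-O\bar{\mathbf A})\xi\big\|\le\sqrt a+\frac{(a+1)(\sqrt{a+b}+1)}q . \tag{24}
$$

In the mean-field regime $a$, $b$, and $q$ are all of order $N$. The outgoing spin is then the rotated incoming spin, with relative root-mean-square error $O(N^{-1/2})$. In the notation of IMW, $a=b=2k_R$, $q=2k_I$, and $|\bar{\mathbf T}|=4k_R\mathcal F$. Equation (23) becomes $\cos(\omega/2)=[1+(k_R\mathcal F/k_I)^2]^{-1/2}$, which is their precession angle.

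*Unbinding transition.*—We turn to (III), whose hypotheses give $a>b\ge1$ and $a-b\le J\le N-2$. Write $E_*=\epsilon_a+\epsilon_b$.

A channel can contain total spin $J$ only if its largest soliton obeys $a_i-(N-a_i)\le J$, that is, $a_i\le a$. The list $(a,b)$ majorizes every such list and does contain spin $J$. Since $\epsilon_a$ is strictly concave, statement (I) gives $\mathcal E_{1/2}=E_*$, and every admissible channel other than $(a,b)$ and $(b,a)$ starts strictly higher.

For $g\ge1/2$ we have $h_g\ge h_{1/2}$. On the other hand, two widely separated solitons coupled to spin $J$ have energy arbitrarily close to $E_*$ for every $g$, since neither contains a singlet pair. Thus $\mathcal E_g=E_*$. A bound state at this energy would also minimize $h_{1/2}$ in its spin sector, contrary to (I).

For $g<1/2$ we use a threshold resonance, a mechanism known for three spinless bosons [22]. Choose a nonzero $v\in\mathcal V_a\otimes\mathcal V_b$ of spin $J$, and put $\psi=\phi_{(a,b)}(0;x)v$. By the pole cancellation, $\psi$ is well defined. It is a translation-invariant solution at $g=1/2$ with energy $E_*$. With $r=x_N-x_1$, we claim that
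$$
\psi=v\,\chi_a\chi_b+(Uv)\,\chi_b\chi_a+O(e^{-r/4}), \tag{25}
$$
where $U$ is taken at $q=0$ and the factors $\chi$ are written in their spatial order.

To verify this, set $\zeta=(bu/N,-au/N)$ with $u$ small. The two shuffles that do not interlace the strings are regular at $u=0$ by Eq. (22), and they give the displayed terms. In every other shuffle the strings overlap, so $\chi_a\chi_b\le e^{-r/2}$. The sum of these other terms is holomorphic at $u=0$, and Cauchy's formula on a small circle gives the remainder.

We now work in relative coordinates. Equation (25) implies $\int_{r\le L}|\psi|^2=O(L)$. Let $\eta$ be a smooth real cutoff in $r$ that equals one for $r\le L$, vanishes for $r\ge2L$, and has gradient $O(1/L)$. Testing the equation for $\psi$ with $\eta^2\psi$ yields
$$
h_g[\eta\psi]-E_*\|\eta\psi\|^2=\int|\nabla\eta|^2|\psi|^2-\Big(\frac12-g\Big)\sum_j\int_{x_j=x_{j+1}}\eta^2|\Pi_{0,j}\psi|^2 . \tag{26}
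$$
The first term is $O(1/L)$. Hence $\mathcal E_g<E_*$, provided that $\Pi_{0,j}\psi$ is nonzero somewhere on the wall $j=a$.

Suppose that it vanishes on this wall. By Eq. (3), so does its normal derivative. It is an analytic solution of the Helmholtz equation, so it vanishes everywhere. Now send $x_{a+1}-x_a\to\infty$ with the other gaps fixed. Because $a>b$, this gap lies inside a soliton in the second term of Eq. (25). Only the first term survives, and we obtain $K_av=0$.

This is impossible. Identify $\mathcal V_a$ with the homogeneous polynomials of degree $a$ on the cone $\mathbf p\cdot\mathbf p=0$ in $\mathbb C^3$. The adjoint of the contraction $\mathcal V_a\otimes\mathcal V_b\to\mathcal V_{a-1}\otimes\mathcal V_{b-1}$ is then multiplication by $\mathbf p\cdot\mathbf p'$. This is injective, since the product of two such cones is irreducible. The contraction is therefore onto. Its target contains spin $J$, which occurs only once in its source, so $K_av\ne0$. This proves Eq. (8).

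It remains to show that the lowered energy belongs to a bound state. Let $\Sigma_m(g)$ be the lowest energy, at total spin $J$, of two mutually noninteracting groups of $m$ and $N-m$ atoms. The essential spectrum of the relative motion is bounded below by $\min_m\Sigma_m(g)$. This is the usual Hunziker-van Winter-Zhislin bound. It follows from a scalar partition of unity whose $m$th piece, at large $r$, is supported in $x_{m+1}-x_m\ge r/2N$ and has gradient $O(1/r)$.

For $g\ge-1$ we have $G\ge-1$. Since $|\nabla\psi|\ge|\nabla|\psi||$, comparison with the spinless gas gives $\Sigma_m(g)\ge\epsilon_m+\epsilon_{N-m}$. This lower bound equals $E_*$ for $m=a,b$, and it is at least $E_*$ for every $m$ when $J=N-2$.

For $m\ne a,b$, statement (I) gives $\Sigma_m(1/2)>E_*$. The inequality persists near $g=1/2$, because $\Sigma_m$ is finite and concave in $g$, hence continuous. In the stated ranges, $\mathcal E_g$ therefore lies below the essential spectrum and is an eigenvalue. This proves (III). Some restriction on $J$ is necessary, since two atoms with $J=0$ bind only for $g<0$.

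In this Letter, we have extended the IMW solution from the mean-field equations to the full many-body problem. For every integer spin $F\ge1$, the states (12) form a complete set, and every initial state resolves into the solitons (4). For $F=1$, only ferromagnetic solitons occur, and Eqs. (7) and (22) describe their collisions at all atom numbers. The condition $\bar c_0=\bar c_2$ is also the exact point at which the lowest clusters of nonmaximal spin unbind. In particular, a trimer of spin 1 exists throughout $\bar c_0<\bar c_2\le0$ and dissolves at $\bar c_0=\bar c_2$, which offers a three-atom signature of the integrable point. Our long-time limits are taken at fixed $N$, and the time a polar soliton needs to break up remains to be determined.

---

[1] K. E. Strecker *et al.*, Nature **417**, 150 (2002).

[2] L. Khaykovich *et al.*, Science **296**, 1290 (2002).

[3] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998).

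[4] J. Ieda, T. Miyakawa, and M. Wadati, Phys. Rev. Lett. **93**, 194102 (2004); J. Phys. Soc. Jpn. **73**, 2996 (2004).

[5] V. S. Gerdjikov, N. A. Kostov, and T. I. Valchev, Physica D **238**, 1306 (2009).

[6] S. Li, B. Prinari, and G. Biondini, Phys. Rev. E **97**, 022221 (2018).

[7] X. Luo, C. Wei, J. Wei, and M. Zhen, arXiv:2610.04411.

[8] P. P. Kulish and E. K. Sklyanin, Phys. Lett. A **84**, 349 (1981).

[9] J. Cao, Y. Jiang, and Y. Wang, Europhys. Lett. **79**, 30005 (2007).

[10] Y. Jiang, J. Cao, and Y. Wang, arXiv:1006.2118.

[11] H. Köper and T. Gasenzer, arXiv:2604.27885.

[12] F. H. L. Essler, G. V. Shlyapnikov, and A. M. Tsvelik, arXiv:0811.0844.

[13] J. B. McGuire, J. Math. Phys. **5**, 622 (1964).

[14] G. J. Heckman and E. M. Opdam, Ann. Math. **145**, 139 (1997); S. Prolhac and H. Spohn, J. Math. Phys. **52**, 122106 (2011).

[15] A. B. Zamolodchikov and Al. B. Zamolodchikov, Ann. Phys. (N.Y.) **120**, 253 (1979).

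[16] P. P. Kulish, N. Yu. Reshetikhin, and E. K. Sklyanin, Lett. Math. Phys. **5**, 393 (1981).

[17] N. Yu. Reshetikhin, Theor. Math. Phys. **63**, 555 (1985).

[18] R. Brauer, Ann. Math. **38**, 857 (1937).

[19] V. I. Yudson, Sov. Phys. JETP **61**, 1043 (1985).

[20] A. Borodin, A. Bufetov, and I. Corwin, Ann. Phys. (N.Y.) **368**, 191 (2016), arXiv:1511.07324, the full-space proposition of Sec. 5. For its earlier $q$-deformed form, see A. Borodin and I. Corwin, arXiv:1111.4408, Prop. 3.2.1.

[21] V. G. Drinfeld, Sov. Math. Dokl. **32**, 254 (1985).

[22] Y. Nishida, arXiv:1803.06759.
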